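\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qu}{\mathbb{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\A}{\mathring{A}}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
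\numberwithin{equation}{section}

\title[Concentration without an Energy Bound]{Concentration of Hawking Type Surfaces without an Energy Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Friedrich proved that small area constrained critical spheres of the Hawking energy concentrate only at critical points of $\Sc+\frac35(\tr K)^2+\frac15|K|^2$, provided their Willmore energy is close to $4\pi$. We reach this conclusion with no assumption on the energy, the area or the Lagrange multiplier for two classes of surfaces. The first consists of the embedded spheres whose interior and exterior Steklov eigenvalues exceed a fixed constant, and includes uniformly star-shaped and uniformly bi-Lipschitz spheres. The second consists of the untrapped surfaces of arbitrary genus.

In both cases we derive the energy bound from the equation. We also construct small embedded critical spheres of arbitrarily large energy, so embeddedness alone gives no such bound.
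\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the location of small critical surfaces of the Hawking energy when nothing is known in advance about the size of their curvature.

Let $(M,g)$ be a smooth three dimensional Riemannian manifold and let $K$ be a smooth symmetric $2$-tensor, thought of as the second fundamental form of $M$ in a space time. Surfaces are smooth, closed, connected and immersed. They carry a unit normal $\nu$, which points outward if the surface is embedded. We write $A=\nabla^M\nu$ for the second fundamental form, $H$ for its trace, $\A$ for its trace free part, and $P=\tr K-K(\nu,\nu)$. The Hawking energy is
\[
\mathcal E[\Sigma]=\sqrt{\frac{|\Sigma|}{16\pi}}\Big(1-\frac1{16\pi}\int_\Sigma H^2-P^2\,\dd\mu\Big).
\]
Following Friedrich \cite{Fr}, a smooth function $L$ on the unit tangent bundle defines the \emph{Hawking type} functional
\[
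\HH_L[\Sigma]=\WW[\Sigma]+\int_\Sigma L(x,\nu)\,\dd\mu,\qquad \WW[\Sigma]=\frac14\int_\Sigma H^2\,\dd\mu .
\]
We call $\Sigma$ \emph{critical} if $\delta\HH_L=\lambda\,\delta|\Sigma|$ for some $\lambda\in\R$. For $L=-\frac14P^2$ these are the area constrained critical surfaces of $\mathcal E$. Surfaces $\Sigma_k$ \emph{concentrate} at $p$ if they lie in geodesic balls $\BB_{r_k}(p)$ with $r_k\to0$.

By \cite[Theorem 1.2]{Fr}, if critical spheres of the Hawking energy with $\HH_L\le4\pi+\epsilon_0^2$ concentrate at $p$, where $\epsilon_0$ is a small constant, then
\begin{equation}\label{eq_conc}
\nabla^M\Big(\Sc+\frac35(\tr K)^2+\frac15|K|^2\Big)=0\quad\text{at }p .
\end{equation}
Our main goal is to replace this energy bound by a condition that does not involve the curvature of the surfaces. In normal coordinates at $p$, a small embedded surface $\Sigma$ divides $\R^3$ into a bounded domain $\Omega_+$ and an unbounded domain $\Omega_-$. Its first interior and exterior Steklov eigenvalues are
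\[
\sigma_\pm=\inf_u\frac{\int_{\Omega_\pm}|\nabla u|^2}{\int_\Sigma u^2}.
\]
Here the Euclidean metric is used, $u\in C_c^\infty(\R^3)$ has nonzero trace, and $\int_\Sigma u=0$ is required for $\sigma_+$. Put $\sigma(\Sigma)=\min(\sigma_+,\sigma_-)$. In Section \ref{sec_conc} we prove the following.

\begin{theorem}\label{thm_main}
For every $p\in M$ there is a constant $\sigma_0$, depending only on $g$ and $K$ near $p$, with the following property. Let $\Sigma_k$ be area constrained critical surfaces of $\mathcal E$ that concentrate at $p$. Suppose that for each $k$ either
\begin{enumerate}
\item[(a)] $\Sigma_k$ is an embedded sphere and $\sigma(\Sigma_k)\ge\sigma_0$, or
\item[(b)] $\Sigma_k$ is untrapped, that is $H\ge|P|$; its genus is arbitrary.
\end{enumerate}
Then \eqref{eq_conc} holds. Moreover, $\Sigma_k$ is a sphere for large $k$, and $\WW[\Sigma_k]\to4\pi$.
\end{theorem}

A round sphere of radius $r$ has $\sigma=1/r$, whereas $\sigma_0$ does not depend on the size of the surface. Thus (a) allows the shape of $\Sigma_k$ to degenerate. By Appendix \ref{app_steklov} it holds for large $k$ in each of the following cases.
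\begin{itemize}
\item $\Sigma_k$ is the image of a sphere of radius $r_k$ under a $\kappa_k$-bi-Lipschitz homeomorphism of $\R^3$, and $\kappa_k=o(r_k^{-1/5})$.
\item $\Sigma_k$ is a radial graph in a shell $c\,r_k\le|x|\le r_k$ with $c>0$ fixed, and its angle with the rays is at least $\alpha_k$, where $\alpha_k/r_k\to\infty$.
\end{itemize}
Each of these classes, like the class in (b), contains surfaces of arbitrarily large Willmore energy.

Theorem \ref{thm_main} follows from an estimate for all Hawking type functionals. With $S_xM$ the unit sphere of $T_xM$, set
\[
F_L(x)=\Sc(x)-\frac3{2\pi}\int_{S_xM}L(x,\cdot).
\]

\begin{theorem}\label{thm_general}
Given $p$, $L$ and $\Lambda>0$ there are positive constants $r_0$, $\sigma_0$ and $C$ with the following property. Let $\Sigma\subset\BB_{r_0}(p)$ be critical for $\HH_L$ and suppose that either
\begin{enumerate}
\item[(a)] $\Sigma$ is an embedded sphere and $\sigma(\Sigma)\ge\sigma_0$, or
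\item[(b)] $|\dd L|(x,\nu)\le\Lambda H$ on $\Sigma$.
\end{enumerate}
Then $\Sigma$ is a sphere, $|\WW[\Sigma]-4\pi|\le C|\Sigma|$, and at every $q\in\Sigma$
\[
|\nabla^MF_L(q)|+\Big|\lambda+\frac16F_L(q)\Big|\le C|\Sigma|^{1/2}.
\]
\end{theorem}

Condition (b) follows from any fixed positive lower bound for $H$. For the Willmore functional it reads $H\ge0$. In Section \ref{sec_chains} we show that the energy estimate fails if the bound on $\sigma$ is dropped from (a), or if $H$ is allowed to be slightly negative in (b).

\begin{theorem}\label{thm_chains}
Let $N_k\ge2$ be any sequence of integers. There are a smooth metric on $\R^3$ and embedded spheres $\Sigma_k$, critical for $\WW$ with $\lambda=0$ and concentrating at the origin, such that $H\ge-1/k$ on $\Sigma_k$ and $\WW[\Sigma_k]-4\pi N_k\to0$.
\end{theorem}

The closest earlier results other than \cite{Fr} concern $L=0$. T.~Lamm and J.~Metzger proved $\nabla^M\Sc=0$ for spheres with $H>0$ and $\lambda\ge-\epsilon/|\Sigma|$ in \cite{LM1}, and for spheres with energy near $4\pi$ in \cite{LM2}. Case (b) combines their arguments and removes the conditions on the multiplier and the genus. P.~Laurain and A.~Mondino \cite{LaMo} raised the energy bound to $8\pi-\delta$. They expected $8\pi$ to be the sharp threshold for convergence to a single round sphere, and Theorem \ref{thm_chains} with $N_k=2$ confirms this. C.-K.~Huang \cite{Hu} treats embedded spheres with any fixed energy bound by a bubbling analysis. For $K\neq0$, A.~Pe\~nuela Diaz \cite{Pe} recovered \eqref{eq_conc} for nearly round spheres and constructed local foliations. Case (a) needs a different method, since without an energy bound there is no compactness to start from.

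We have not been able to decide whether \eqref{eq_conc} holds for all concentrating embedded critical spheres. In particular our result does not contain Huang's. Theorem \ref{thm_chains} shows that this question cannot be settled through an energy bound.

\section{The Stress of a Critical Surface}\label{sec_stress}

Fix normal coordinates $x$ at $p$ and a surface $\Sigma\subset\BB_r(p)$ with $r\le r_0$. The radius $r_0\le1$ will be decreased finitely many times. Constants $C$ and the symbol $O(\cdot)$ depend on $g$ and $L$ near $p$, and on $\Lambda$ in case (b), but never on $\Sigma$. We write $\|f\|$ for the norm of $f$ in $L^2(\Sigma,\mu)$ and $\bar f$ for its mean value. Euclidean quantities carry an index $E$, and $e_1,e_2$ is a local orthonormal frame of $\Sigma$ with $(e_1,e_2,\nu)$ positively oriented.

The position field satisfies $\nabla^Mx=\id+O(|x|^2)$. Integrating its tangential divergence and applying the Cauchy--Schwarz inequality gives
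\begin{equation}\label{eq_area}
|\Sigma|\le Cr\int_\Sigma|H|\,\dd\mu\le Cr^2\,\WW[\Sigma].
\end{equation}
If $\Sigma$ has genus $\mathfrak g$ and $G=\Ric-\frac12\Sc g$, then the Gauss equation yields
\begin{equation}\label{eq_gauss}
\WW[\Sigma]=4\pi(1-\mathfrak g)+\UU[\Sigma]+\int_\Sigma G(\nu,\nu)\,\dd\mu,\qquad \UU[\Sigma]=\frac12\|\A\|^2 .
\end{equation}

Let $\nabla^ML$ and $\xi$ be the horizontal and the vertical gradient of $L$ at $(x,\nu)$. The field $\xi$ is tangent to $\Sigma$. Under a variation with velocity $f\nu$ the normal changes by $-\nabla f$, the area element by $fH\,\dd\mu$, and $H$ by $-\Delta f-(|A|^2+\Ric(\nu,\nu))f$. Hence $\Sigma$ is critical if and only if
\begin{equation}\label{eq_EL}
\Delta H+H|\A|^2+H\Ric(\nu,\nu)+2\lambda H=2\big(\Div\xi+LH+\langle\nabla^ML,\nu\rangle\big).
\end{equation}
We put this equation into divergence form. For the Willmore functional this is due to T.~Rivi\`ere \cite{Ri}, and to Mondino and Rivi\`ere \cite{MR} in curved spaces.

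\begin{definition}
The \emph{stress} of a critical surface is the $TM$-valued $1$-form
\[
\tau(e)=\langle\nabla H-2\xi,e\rangle\,\nu-H\A e+2(L-\lambda)\,e,\qquad e\in T\Sigma .
\]
\end{definition}

\begin{lemma}\label{lem_div}
On a critical surface, $\Div\tau=2\nabla^ML-H\Ric(\nu)$.
\end{lemma}

\begin{proof}
We use $\nabla^M_XY=\nabla_XY-A(X,Y)\nu$, the chain rule $\nabla(L(x,\nu))=(\nabla^ML)^T+A\xi$, and the Codazzi equation $\Div\A=\frac12\nabla H+\Ric(\nu)^T$. The tangential part of $\Div\tau$ is
\[
A(\nabla H-2\xi)-\A\nabla H-H\Div\A+2(\nabla^ML)^T+2A\xi=2(\nabla^ML)^T-H\Ric(\nu)^T.
\]
The normal part is $\Delta H-2\Div\xi+H|\A|^2-2(L-\lambda)H$. By \eqref{eq_EL} this equals $2\langle\nabla^ML,\nu\rangle-H\Ric(\nu,\nu)$.
\end{proof}

Next we identify $\R^3$ with the imaginary quaternions $\im\Qu$ and denote conjugation by $u^*$. The square root of the matrix $(g_{ij})$ defines an orthonormal coframe $\theta$, which we view as an $\im\Qu$-valued $1$-form. Through $\theta$ we regard tangent vectors of $M$ as imaginary quaternions, so that $e_1e_2=\nu$. Then $\nabla^M=\dd+\omega$ for a matrix $\omega$ of $1$-forms, and
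\begin{equation}\label{eq_frame}
\theta=\dd x+O(|x|^2),\qquad |\nabla^E\theta|+|\omega|=O(|x|),\qquad \dd\omega=O(1).
\end{equation}

\begin{definition}[cf.~\cite{KPP}]
For $\chi:\Sigma\to\Qu$ define $\DD\chi$ by $\theta\wedge\dd\chi=\DD\chi\,\dd\mu$. Equivalently, with $\partial_i$ the derivative along $e_i$,
\[
\DD\chi=e_1\,\partial_2\chi-e_2\,\partial_1\chi .
\]
\end{definition}

We will also use the affine coordinates $y=\theta_{\bar x}(x-\bar x)$, which satisfy $\bar y=0$.

\begin{lemma}\label{lem_id}
On a critical surface we have
\begin{gather}
e_1\tau(e_1)+e_2\tau(e_2)=\DD H-2\xi\nu-4(L-\lambda),\label{eq_DH}\\
\DD\nu=H\nu+O(r),\qquad \DD y=2\nu+O(r|y|),\label{eq_Dnu}\\
\dd\im(y\,\dd y)=\dd y\wedge\dd y=\big(2\nu+O(r|y|)\big)\,\dd\mu .\label{eq_dy}
\end{gather}
\end{lemma}

\begin{proof}
Since $e_1\nu=-e_2$ and $e_2\nu=e_1$, we have $\DD H=(\nabla H)\nu$. Moreover $\sum_ie_ie_i=-2$, and $\sum_ie_i\,\A e_i=0$ because $\A$ is symmetric and trace free. This gives \eqref{eq_DH}. The first identity in \eqref{eq_Dnu} follows from $\dd\nu=A-\omega\nu$ and $e_1\,Ae_2-e_2\,Ae_1=H\nu$. The remaining ones follow from $\theta\wedge\theta=2\nu\,\dd\mu$ and $\dd y=\theta+O(r|y|)$, together with the fact that $\re(y\,\dd y)$ is exact.
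\end{proof}

\begin{remark}
For a Willmore sphere in $\R^3$, Lemma \ref{lem_div} shows that the stress has a potential $Z$, and \eqref{eq_DH} becomes $\DD(H-Z)=0$. This is a form of the conservation laws of \cite{Ri} and of the one-step B\"acklund transformation of \cite{BFLPP}. In the next section we estimate the inverse of $\DD$ without reference to the curvature of $\Sigma$.
\end{remark}

\section{Concentration without an Energy Bound}\label{sec_conc}

\subsection{A Spectral Gap on Embedded Surfaces}

We split a function on $\Sigma$ by its Cauchy integral and apply a Reilly type formula on both sides of the surface. On the bounded side, this formula was used by O.~Hijazi, S.~Montiel and X.~Zhang \cite{HMZ} in their spinorial proof of Alexandrov's theorem.

\begin{prop}\label{prop_gap}
Let $\Sigma\subset\BB_r(p)$ be embedded, with $\sigma=\sigma(\Sigma)\ge1$. Then for every smooth $\chi:\Sigma\to\Qu$ and every constant $c\in\Qu$,
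\begin{equation}\label{eq_gap}
\sigma\|\chi-\bar\chi\|\le C\|\DD\chi-c\| .
\end{equation}
In particular $\|\chi-\bar\chi\|\le C\|\dd\chi\|$.
\end{prop}

\begin{proof}
Let $\mathbf i_1,\mathbf i_2,\mathbf i_3$ be the imaginary units and $D=\sum_a\mathbf i_a\,\partial/\partial x^a$. The Cauchy integral
\[
u(x)=\frac1{4\pi}\int_\Sigma\frac{x-x'}{|x-x'|^3}\,\nu_E(x')\,\chi(x')\,\dd\mu_E(x')
\]
solves $Du=0$ off $\Sigma$, and $|u|+|x||\nabla u|$ decays like $|x|^{-2}$. It extends smoothly to $\Sigma$ from either side, and by the Plemelj formula the inner minus the outer boundary value is $\chi$, see \cite{GM}. Put $u_\pm=\pm u|_{\Omega_\pm}$, so that $\chi=u_++u_-$ on $\Sigma$. After adding the same constant to $\chi$ and $u_+$ we may assume $\int_\Sigma u_+\,\dd\mu_E=0$. The definition of $\sigma$, applied to each component, gives
\begin{equation}\label{eq_trace}
\sigma\big(\|u_+\|^2+\|u_-\|^2\big)\le2I,\qquad I:=\int_{\Omega_+}|\nabla u_+|^2+\int_{\Omega_-}|\nabla u_-|^2 .
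\end{equation}

We also need a bound in the bulk. The field $X=x/(r^2+|x|^2)$ satisfies $|X|\le1/(2r)$ and $|X|^2\le(r^2+|x|^2)^{-1}\le\Div_EX$. The divergence theorem for $|u_\pm|^2X$ and Young's inequality yield
\[
\int_{\Omega_\pm}|u_\pm|^2\Div_EX\le\frac1r\int_\Sigma|u_\pm|^2\,\dd\mu_E+4I .
\]
Since $r\le1\le\sigma$, it follows that
\begin{equation}\label{eq_bulk}
\int_{\Omega_\pm\cap\{|x|\le2r\}}|u_\pm|^2\le CI .
\end{equation}

Now consider the bilinear form
\[
Q(v,w)=\int_\Sigma\langle v,\DD w\rangle\,\dd\mu=\re\int_\Sigma v^*\,\theta\wedge\dd w .
\]
Integrating $\dd(v^*\theta w)$ over $\Sigma$ shows that it is almost symmetric:
\begin{equation}\label{eq_sym}
|Q(v,w)-Q(w,v)|=\Big|\re\int_\Sigma v^*\,\dd\theta\,w\Big|\le Cr\|v\|\|w\| .
\end{equation}
To compute $Q(u_\pm,u_\pm)$, cut off $\theta-\dd x$ between the radii $r$ and $2r$. By \eqref{eq_frame} the resulting form on $\R^3$, still called $\theta$, obeys $|\theta-\dd x|\le Cr^2$ and $|\dd\theta|\le Cr$. By Stokes' theorem,
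\[
Q(u_\pm,u_\pm)=\pm\re\int_{\Omega_\pm}\dd u_\pm^*\wedge\theta\wedge\dd u_\pm+u_\pm^*\,\dd\theta\wedge\dd u_\pm .
\]
The relation $\mathbf i_a^*\mathbf i_c=\delta_{ac}+\sum_b\epsilon_{abc}\mathbf i_b$ gives, for every $\Qu$-valued function $v$,
\[
\re(\dd v^*\wedge\dd x\wedge\dd v)=\big(|Dv|^2-|\nabla v|^2\big)\,\dd x^1\wedge\dd x^2\wedge\dd x^3 .
\]
Using $Du_\pm=0$ and \eqref{eq_bulk} we conclude that
\[
Q(u_\pm,u_\pm)=\mp\int_{\Omega_\pm}|\nabla u_\pm|^2+O(rI).
\]
In $Q(u_--u_+,u_++u_-)$ the two mixed terms cancel up to $O(rI)$, by \eqref{eq_sym} and \eqref{eq_trace}. Therefore
\[
(1-Cr)\,I\le Q(u_--u_+,\chi)\le2(I/\sigma)^{1/2}\,\|\DD\chi\| .
\]
Together with \eqref{eq_trace} this gives $\sigma\|\chi-\bar\chi\|\le\sigma\|\chi\|\le C\|\DD\chi\|$.

Finally $\int_\Sigma\DD\chi\,\dd\mu=\int_\Sigma\dd\theta\,(\chi-\bar\chi)$. Splitting off the mean value of $\DD\chi$ we find
\[
\|\DD\chi\|\le\|\DD\chi-c\|+Cr\|\chi-\bar\chi\|,
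\]
and the last term is absorbed for small $r$.
\end{proof}

\subsection{A Priori Bounds for the Energy}

In case (a) we apply Proposition \ref{prop_gap} to two functions. The first shows that $H$ is almost constant, the second that $\nu$ is almost radial.

\begin{prop}\label{prop_a}
There is a constant $\sigma_1$ such that every critical embedded sphere $\Sigma\subset\BB_r(p)$ with $\sigma=\sigma(\Sigma)\ge\sigma_1$ satisfies
\[
\WW[\Sigma]\le4\pi+C(\sigma^{-2}+r).
\]
\end{prop}

\begin{proof}
Assume $\sigma\ge1$ and abbreviate
\[
m=|\Sigma|^{1/2}+|\bar H|\,\|y\|,\qquad\varepsilon=\sigma^{-2}+r .
\]

\emph{Step 1: a potential for the stress.} A sphere carries no harmonic $1$-forms. By the Hodge decomposition of each component of $\tau$ there are $Y,Z:\Sigma\to\im\Qu$ with $\bar Y=\bar Z=0$ and
\begin{equation}\label{eq_hodge}
\tau(e_1)=\partial_1Y+\partial_2Z,\qquad\tau(e_2)=\partial_2Y-\partial_1Z .
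\end{equation}
The two parts are orthogonal in $L^2$, so $\|\dd Y\|^2=\int_\Sigma\langle\tau,\nabla^MY-\omega Y\rangle\,\dd\mu$. In the first term we integrate by parts and use Lemma \ref{lem_div}. In the second we insert \eqref{eq_hodge} and move the derivative off $Z$. The result is
\[
\|\dd Y\|^2=\int_\Sigma H\Ric(\nu,Y)-2\langle\nabla^ML,Y\rangle-\langle\dd Y,\omega Y\rangle\,\dd\mu-\int_\Sigma\langle Z,\dd(\omega Y)\rangle .
\]
We have $\|Y\|\le C\|\dd Y\|$ by Proposition \ref{prop_gap}. Hence, by \eqref{eq_frame}, the last three terms are bounded by
\[
C\big(|\Sigma|^{1/2}+r\|\dd Y\|+\|Z\|\big)\|\dd Y\| .
\]
In the first term write $H=(H-\bar H)+\bar H$. The part with $H-\bar H$ is at most $C\|H-\bar H\|\|\dd Y\|$. For the other part we freeze the components of $\Ric$ at $\bar x$, which changes them by $O(|y|)$. Then \eqref{eq_dy} and Stokes' theorem give
\[
\Big|\int_\Sigma\Ric(\nu,Y)\,\dd\mu\Big|\le\frac12\Big|\int_\Sigma\big\langle\Ric_{\bar x}Y,\dd\im(y\,\dd y)\big\rangle\Big|+C\|y\|\|Y\|\le C\|y\|\|\dd Y\| .
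\]
For small $r$ we arrive at
\begin{equation}\label{eq_dY}
\|\dd Y\|\le C\big(m+\|H-\bar H\|+\|Z\|\big).
\end{equation}

\emph{Step 2: the mean curvature.} Let $\chi=H-Z$. As $H$ is real and $Z$ is imaginary, $\|\chi-\bar\chi\|^2=\|H-\bar H\|^2+\|Z\|^2$. By \eqref{eq_DH} and \eqref{eq_hodge},
\[
\DD\chi+4\lambda=e_1\partial_1Y+e_2\partial_2Y+2\xi\nu+4L .
\]
We apply \eqref{eq_gap} with $c=-4\lambda$, so no information on the multiplier is needed. With \eqref{eq_dY} we get $\sigma\|\chi-\bar\chi\|\le C(m+\|\chi-\bar\chi\|)$. If $\sigma_1$ is large, it follows that
\begin{equation}\label{eq_H}
\|H-\bar H\|\le Cm/\sigma .
\end{equation}

\emph{Step 3: the normal.} Let $\eta=\nu-\frac12\bar Hy$. Integrating \eqref{eq_dy} gives $\bar\eta=\bar\nu=O(r^2)$. By \eqref{eq_Dnu},
\[
\DD\eta=(H-\bar H)\nu+O(r+r|\bar H||y|).
\]
Thus \eqref{eq_gap} and \eqref{eq_H} yield $\|\eta\|\le C\varepsilon m$. On the other hand $m\le3|\Sigma|^{1/2}+2\|\eta\|$ by the definition of $\eta$. For $\sigma_1$ large and $r_0$ small we conclude
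\begin{equation}\label{eq_eta}
m\le4|\Sigma|^{1/2},\qquad\|\eta\|\le C\varepsilon|\Sigma|^{1/2}<|\Sigma|^{1/2}.
\end{equation}
In particular $\bar H\ne0$.

\emph{Step 4: the area.} The field $X(v)=v/\max(1,|v|)^3$ on $\R^3$ is bounded and Lipschitz, and it fixes unit vectors. Its divergence is $3$ in the unit ball and $0$ outside. By \eqref{eq_eta},
\[
\int_\Sigma\big\langle X(\tfrac12\bar Hy),\nu\big\rangle\,\dd\mu\ge(1-C\varepsilon)|\Sigma| .
\]
By \eqref{eq_dy} the left hand side is, up to $O(r^2|\Sigma|)$, the Euclidean flux of $X(\frac12\bar Hy)$ out of $\Omega_+$ in the coordinates $y$. The divergence theorem bounds this flux by
\[
\frac32|\bar H|\cdot\frac{4\pi}3\Big(\frac2{|\bar H|}\Big)^3=\frac{16\pi}{\bar H^2}.
\]
Hence $\bar H^2|\Sigma|\le16\pi+C\varepsilon$. With \eqref{eq_H}, \eqref{eq_eta} and \eqref{eq_area} we obtain
\[
4\WW[\Sigma]=\bar H^2|\Sigma|+\|H-\bar H\|^2\le16\pi+C\varepsilon+Cr^2\WW[\Sigma],
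\]
which proves the claim.
\end{proof}

In case (b) we divide the equation by $H$, as in \cite{LM1}, and estimate the multiplier by scaling, as in \cite{LM2}. Both steps have errors that are linear in the energy and can be absorbed.

\begin{prop}\label{prop_b}
Let $\Sigma\subset\BB_r(p)$ be critical with $|\dd L|\le\Lambda H$. Then $\Sigma$ is a sphere and $\WW[\Sigma]\le4\pi+Cr^2$.
\end{prop}

\begin{proof}
Multiply \eqref{eq_EL} by $(H+t)^{-1}$, $t>0$, and integrate by parts. Since $|\xi|$ and $|\nabla^ML|$ are at most $\Lambda H$, Young's inequality gives
\[
\int_\Sigma\frac12|\nabla\log(H+t)|^2+\frac H{H+t}|\A|^2\,\dd\mu\le C(1+|\lambda|)|\Sigma| .
\]
By \eqref{eq_area}, $H$ is positive on some open set. The Poincar\'e inequality on the fixed connected surface $\Sigma$ then shows that $\log(H+t)$ stays bounded in $L^2$ as $t\to0$. So $H>0$ almost everywhere, and by monotone convergence
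\[
J:=\int_\Sigma\frac{|\nabla H|^2}{H^2}+|\A|^2\,\dd\mu\le C(1+|\lambda|)|\Sigma| .
\]
Now test Lemma \ref{lem_div} with the position field $x$. We have $\sum_i\langle\tau(e_i),e_i\rangle=4(L-\lambda)$ and $|\tau|\le C(|\nabla H|+H|\A|+1+|\lambda|)$. For small $r$ this gives
\[
|\lambda||\Sigma|\le C|\Sigma|+Cr\int_\Sigma H\,\dd\mu+Cr^2\int_\Sigma|\nabla H|+H|\A|\,\dd\mu .
\]
By \eqref{eq_area} and the Cauchy--Schwarz inequality, $J\le Cr^2\WW+Cr^2(J\WW)^{1/2}$, and hence $J\le Cr^2\WW$. Inserting this into \eqref{eq_gauss} we find
\[
(1-Cr^2)\WW[\Sigma]\le4\pi(1-\mathfrak g).
\]
The left hand side is positive, so $\mathfrak g=0$ and the estimate follows.
\end{proof}

\subsection{Location of the Surfaces}

Once the energy is close to $4\pi$ we can use the following roundness estimate. It is stated in \cite{Fr} under global bounds on $g$ and $L$, which we can arrange by changing the data away from $p$.

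\begin{prop}[see {\cite[Proposition 3.2 and Corollary 3.3]{Fr}} and {\cite[Lemma 2.5]{LM2}}]\label{prop_Fr}
There is an $\epsilon>0$ such that every critical sphere $\Sigma\subset\BB_{r_0}(p)$ with $\HH_L[\Sigma]\le4\pi+\epsilon$ and $|\Sigma|=4\pi R^2\le\epsilon$ satisfies
\[
\|\A\|\le CR^2,\qquad\sup_\Sigma|H-2/R|\le CR,\qquad\diam\Sigma\le CR .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Take $\sigma_0$ large and $r_0$ small. By Propositions \ref{prop_a} and \ref{prop_b} and by \eqref{eq_area}, the surface satisfies the hypotheses of Proposition \ref{prop_Fr}. Then \eqref{eq_gauss} gives $|\WW-4\pi|\le C|\Sigma|$.

We now use normal coordinates at $q\in\Sigma$, so that $|x|\le CR$ on $\Sigma$. From $|A-A_E|\le C(|x|+|x|^2|A|)$ we get $\|A_E-R^{-1}\id\|\le CR^2$, and hence
\[
\int_\Sigma|\det A_E-R^{-2}|\,\dd\mu_E\le CR^2 .
\]
The Gauss map $\nu_E$ has degree one and Jacobian $\det A_E$. So every smooth function $\Phi$ on the unit tangent bundle satisfies
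\begin{equation}\label{eq_average}
\int_\Sigma\Phi(x,\nu)\,\dd\mu=\int_\Sigma\Phi(q,\nu_E)\,\dd\mu_E+O(R^3)=R^2\int_{S_qM}\Phi(q,\cdot)+O(R^3),
\end{equation}
with constants depending on the $C^1$ norm of $\Phi$.

Put $\ell=G(\nu,\nu)+L$. By \eqref{eq_gauss}, $\HH_L=4\pi+\UU+\int_\Sigma\ell\,\dd\mu$ on spheres. Since $\tr G=-\frac12\Sc$, the mean of $\ell$ over $S_xM$ is $-\frac16F_L(x)$. Parallel transport is an isometry between unit spheres, so the mean of $\nabla^M\ell$ over $S_qM$ is $-\frac16\nabla^MF_L(q)$.

Moving $\Sigma$ by the flow of a vector field $X$ gives
\begin{equation}\label{eq_var}
0=\delta_X\UU+\int_\Sigma\langle\nabla^M\ell,X\rangle-\langle\nabla^M_{\zeta}X,\nu\rangle+(\ell-\lambda)\Div_\Sigma X\,\dd\mu ,
\end{equation}
where $\zeta$ is the vertical gradient of $\ell$. The term $\delta_X\UU$ equals the variation of $\UU$ on the fixed surface when $g$ varies in the direction $h=\mathcal L_Xg$. Such a variation changes $A$ by $O(|\nabla^Mh|+|A||h|)$, so
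\[
|\delta_X\UU|\le C\int_\Sigma|\A|\big(|\nabla^Mh|+|A||h|\big)\,\dd\mu .
\]
As $\UU$ is scale invariant, we may replace $h$ by $h-2g$ here.

For $X=x$ we have $h-2g=O(R^2)$ and $\nabla^Mh=O(R)$, so $\delta_X\UU=O(R^4)$. Since $\nabla^MX=\id+O(R^2)$, equations \eqref{eq_var} and \eqref{eq_average} give
\[
\lambda=-\tfrac16F_L(q)+O(R).
\]
In particular $\lambda$ is bounded. For a coordinate field $X$ we have $|h|+|\nabla^MX|=O(R)$ and $\nabla^Mh=O(1)$, so $\delta_X\UU=O(R^3)$. Then \eqref{eq_var} reduces to $\int_\Sigma\langle\nabla^M\ell,X\rangle\,\dd\mu=O(R^3)$, and \eqref{eq_average} gives $|\nabla^MF_L(q)|\le CR$.
\end{proof}

\begin{remark}
For general $L$, \cite[Theorem 3.6]{Fr} obtains a gradient condition provided an auxiliary vector $V$ vanishes along a sequence of points. The proof above needs no such assumption.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Here $L=-\frac14P^2$, so $|\dd L|\le\Lambda|P|$ near $p$ for a constant $\Lambda$ depending on $K$. Hence Theorem \ref{thm_general} applies to $\Sigma_k$ for large $k$ in both cases. By Propositions \ref{prop_a} and \ref{prop_b} and by \eqref{eq_area} we have $|\Sigma_k|\to0$. Thus $\WW[\Sigma_k]\to4\pi$ and $\nabla^MF_L(p)=0$.

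The means of $K(\nu,\nu)$ and $K(\nu,\nu)^2$ over the unit sphere are $\frac13\tr K$ and $\frac1{15}((\tr K)^2+2|K|^2)$. So $P^2$ has mean $\frac25(\tr K)^2+\frac2{15}|K|^2$, and
\[
F_L=\Sc+\tfrac35(\tr K)^2+\tfrac15|K|^2 .\qedhere
\]
\end{proof}

\section{Chains of Spheres}\label{sec_chains}

Small Clifford tori in $\R^3$ show that Proposition \ref{prop_a} needs genus zero. We now show that it also needs a hypothesis such as the one on $\sigma$. The building block is a Euclidean Willmore surface of revolution that joins two tangent unit spheres. Such surfaces correspond to elastic curves in the hyperbolic plane \cite{LS}; we derive what we need directly. We use cylindrical coordinates $(\rho,z)$ and take $L=\lambda=0$.

\begin{lemma}\label{lem_neck}
For small $\delta>0$ there are smooth, even, positive functions $\varrho_\delta$ on $[-\frac32,\frac32]$ such that the surfaces $\rho=\varrho_\delta(z)$ satisfy $\Delta H+H|\A|^2=0$. As $\delta\to0$,
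\begin{enumerate}
\item $\varrho_\delta\to\sqrt{1-(|z|-1)^2}$, smoothly on compact sets not containing $0$,
\item $H\ge-o(1)$, and the Willmore energy tends to that of the two limiting spherical pieces.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize the profile curve by arc length, with tangent $t=(\cos\psi,\sin\psi)$ and normal $\nu=(\sin\psi,-\cos\psi)$. The Willmore equation becomes the system
\[
\rho'=\cos\psi,\quad z'=\sin\psi,\quad\psi'=H-\frac{\sin\psi}\rho,\quad(\rho H')'=-2\rho H\Big(\frac H2-\frac{\sin\psi}\rho\Big)^2,
\]
which is regular for $\rho>0$. Let $a=2/\log(1/\delta)$ and take the solution with initial values
\[
(\rho,z,\psi,H,H')=(\delta,0,\tfrac\pi2,-a,0).
\]
It is symmetric under $z\mapsto-z$, so we only follow its upper half.

The stress is divergence free and its tangential trace vanishes. Hence $\rho\langle\tau(t),e_z\rangle$ and $\rho\langle\tau(t),x\rangle$ are constant along the curve. Their initial values are $-b$ and $0$, where $b=a(1+\delta a/2)$. Thus $\rho\,\tau(t)=b\,(\frac z\rho e_\rho-e_z)$, and the normal component of this identity is
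\begin{equation}\label{eq_ode}
\rho H'=b\Big(\cos\psi+\frac z\rho\sin\psi\Big).
\end{equation}

After scaling by $1/\delta$ the solution converges to the catenoid. So it reaches $\rho=2\delta$ along an arc of length $O(\delta)$ on which $\sin\psi>0$, and at the end of this arc $\psi=\frac\pi6+o(1)$. By \eqref{eq_ode}, $H=O(a)$ on the arc.

We continue with $\rho$ as parameter, for as long as $\rho\le\frac14$, $|\psi|<\frac\pi2$ and $|H|<3$. We have
\begin{equation}\label{eq_sin}
\frac{\dd}{\dd\rho}(\rho\sin\psi)=\rho H,
\end{equation}
and therefore $|\sin\psi|\le(1+o(1))\frac\delta\rho+\frac32\rho\le\frac9{10}$. It follows that $|z|\le C\rho$. Now \eqref{eq_ode} gives $\frac{\dd H}{\dd\rho}=\frac b\rho\big(1+O(\frac\delta\rho+\rho)\big)$, which integrates to
\[
H=b\log(\rho/\delta)+O(a).
\]
In particular $-Ca\le H\le2+o(1)$, so the solution extends to $\rho=\frac14$. Moreover $H>0$ for $\rho\ge C\delta$. By \eqref{eq_sin} this implies $\rho\sin\psi\ge(1-o(1))\delta$, so $z$ is strictly increasing.

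For fixed $\rho\in(0,\frac14]$ we have $H\to2$ and $H'\to0$ as $\delta\to0$. Dominated convergence gives $\sin\psi\to\rho$ and $z\to1-\sqrt{1-\rho^2}$. These are the data of the unit sphere centered at $e_z$. Continuous dependence on initial values now extends the solution up to $z=\frac32$ and proves (1). Finally, for $s\le\frac14$ the part of the neck with $\rho\le s$ has $|H|\le3$ and area $O(s^2+\delta^2)$. This gives the convergence of the energy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_chains}]
Fix $N\ge2$ and consider the unit spheres centered on the axis at the heights $1,3,\dots,2N-1$. Place a translate of the surface of Lemma \ref{lem_neck} at each of the $N-1$ points of tangency, and keep the two round caps at the ends. On the bands $|z-(2j-1)|\le\frac14$, $j=1,\dots,N$, interpolate between adjacent profile functions with a fixed cutoff function.

This produces an embedded sphere $S_\delta$ with $H\ge-o(1)$ and $\WW[S_\delta]\to4\pi N$. The function $W=\Delta H+H|\A|^2$ is supported in the bands. There $S_\delta$ converges smoothly to the unit spheres, so $H\to2$ and $W\to0$ in $C^\infty$.

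We remove this error by changing the metric. For small $\delta$ the bands have a normal tubular neighborhood, of width independent of $\delta$, that meets $S_\delta$ only in the bands. On it let $d$ be the signed distance to $S_\delta$ and $\Pi$ the nearest point projection. Fix a cutoff function $\beta$ of small support, equal to one near $0$, and define
\[
u_\delta=\beta(d)\,d^2\,\Big(\frac W{4H}\circ\Pi\Big),
\]
extended by zero. Then $u_\delta\to0$ in $C^\infty(\R^3)$. Since $u_\delta$ and $\dd u_\delta$ vanish on $S_\delta$, the metric $e^{2u_\delta}g_E$ induces the same fundamental forms on $S_\delta$ as $g_E$. Its Ricci curvature along $S_\delta$ satisfies
\[
H\Ric(\nu,\nu)=-H\big(\partial_\nu^2u_\delta+\Delta_Eu_\delta\big)=-2H\,\partial_\nu^2u_\delta=-W .
\]
So $S_\delta$ solves \eqref{eq_EL} with $L=\lambda=0$ in this metric.

Choose disjoint balls converging to the origin. For each $k$ fix a similarity that carries the construction with $N=N_k$ into the $k$-th ball, and let $\Sigma_k$ and $u_k$ be the transplanted surface and function. Then choose $\delta=\delta_k$ so small that
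\[
\|u_k\|_{C^k}\le2^{-k},\qquad H\ge-1/k\ \text{ on }\Sigma_k,\qquad|\WW[\Sigma_k]-4\pi N_k|\le1/k .
\]
The sum $u=\sum_ku_k$ is smooth, and $g=e^{2u}g_E$ has the required properties.
\end{proof}

\begin{remark}
This metric is flat to infinite order at the origin, so the example is consistent with \eqref{eq_conc}.
\end{remark}

\appendix

\section{Lower Bounds for the Steklov Eigenvalues}\label{app_steklov}

All quantities in this appendix are Euclidean. Estimates for star-shaped domains go back to \cite{BP}; see \cite{Xi} for the exterior problem. Recall that $\sigma_+=\sigma_-=1/s$ for the boundary of a ball $B_s$ of radius $s$.

\begin{lemma}
Let $\Sigma\subset\R^3$ be an embedded sphere.
\begin{enumerate}
\item If $\Sigma=\Psi(\partial B_s)$ for a $\kappa$-bi-Lipschitz homeomorphism $\Psi$ of $\R^3$, then $\sigma(\Sigma)\ge\kappa^{-5}s^{-1}$.
\item If $\Sigma$ is a radial graph about the origin and $s=\min_\Sigma|x|$, then
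\[
\sigma(\Sigma)\ge\frac s2\,\min_\Sigma\frac{\langle x,\nu\rangle}{|x|^3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to bound $\int_\Sigma|u-c|^2$ by the Dirichlet integral over $\Omega_\pm$, with a constant $c$ of our choice for $\Omega_+$ and with $c=0$ for $\Omega_-$.

For (1), note that $\Psi$ expands area by at most $\kappa^2$, and that $\|\dd\Psi\|_{\mathrm{op}}^2\le\kappa^3|\det\dd\Psi|$ almost everywhere. Hence
\[
\int_\Sigma|u-c|^2\le\kappa^2s\int_{\Psi^{-1}(\Omega_\pm)}|\nabla(u\circ\Psi)|^2\le\kappa^5s\int_{\Omega_\pm}|\nabla u|^2 .
\]

For (2), let $v$ be a unit vector and $s\le t_1\le t_2$. By the Cauchy--Schwarz inequality,
\[
|u(t_2v)-u(t_1v)|^2\le\frac1s\int_{t_1}^{t_2}|\nabla u(tv)|^2\,t^2\,\dd t .
\]
We apply this between $\Sigma$ and infinity for $\Omega_-$, and between $\partial B_s$ and $\Sigma$ for $\Omega_+$. In the second case we also use $\int_{S^2}|u(sv)-c|^2\,\dd v\le s^{-1}\int_{B_s}|\nabla u|^2$, where $c$ is the mean of $u$ on $\partial B_s$. Since $\dd v=\langle x,\nu\rangle|x|^{-3}\dd\mu$, integration over $v$ gives in both cases
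\[
\int_\Sigma|u-c|^2\,\frac{\langle x,\nu\rangle}{|x|^3}\,\dd\mu\le\frac2s\int_{\Omega_\pm}|\nabla u|^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} J.~H. Bramble and L.~E. Payne, \emph{Bounds in the Neumann problem for second order uniformly elliptic operators}, Pacific J. Math. 12 (1962).

\bibitem{BFLPP} F.~Burstall, D.~Ferus, K.~Leschke, F.~Pedit and U.~Pinkall, \emph{Conformal Geometry of Surfaces in $S^4$ and Quaternions}, Lecture Notes in Math. 1772, Springer, 2002.

\bibitem{Fr} A.~Friedrich, \emph{Concentration of small Hawking type surfaces}, Differential Geom. Appl. 85 (2022). Numbering refers to the arXiv version of September 2019.

\bibitem{GM} J.~Gilbert and M.~Murray, \emph{Clifford Algebras and Dirac Operators in Harmonic Analysis}, Cambridge University Press, 1991.

\bibitem{HMZ} O.~Hijazi, S.~Montiel and X.~Zhang, \emph{Dirac operator on embedded hypersurfaces}, Math. Res. Lett. 8 (2001).

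\bibitem{Hu} C.-K. Huang, \emph{Asymptotic analysis of embedded Willmore spheres in 3-dimensional manifolds}, arXiv:1710.08732.

\bibitem{KPP} G.~Kamberov, F.~Pedit and U.~Pinkall, \emph{Bonnet pairs and isothermic surfaces}, Duke Math. J. 92 (1998).

\bibitem{LM1} T.~Lamm and J.~Metzger, \emph{Small surfaces of Willmore type in Riemannian manifolds}, Int. Math. Res. Not. (2010), arXiv:0909.0590.

\bibitem{LM2} T.~Lamm and J.~Metzger, \emph{Minimizers of the Willmore functional with a small area constraint}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), arXiv:1201.1887.

\bibitem{LS} J.~Langer and D.~Singer, \emph{Curves in the hyperbolic plane and mean curvature of tori in 3-space}, Bull. London Math. Soc. 16 (1984).

\bibitem{LaMo} P.~Laurain and A.~Mondino, \emph{Concentration of small Willmore spheres in Riemannian 3-manifolds}, Anal. PDE 7 (2014), arXiv:1310.7082.

\bibitem{MR} A.~Mondino and T.~Rivi\`ere, \emph{Willmore spheres in compact Riemannian manifolds}, Adv. Math. 232 (2013).

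\bibitem{Pe} A.~Pe\~nuela Diaz, \emph{Local foliations by critical surfaces of the Hawking energy and small sphere limit}, arXiv:2209.04904.

\bibitem{Ri} T.~Rivi\`ere, \emph{Analysis aspects of Willmore surfaces}, Invent. Math. 174 (2008).

\bibitem{Xi} C.~Xiong, \emph{Sharp bounds for the first two eigenvalues of an exterior Steklov eigenvalue problem}, arXiv:2304.11297.

\end{thebibliography}

\end{document}
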